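\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{#1}}\ }
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leaves}{Leaves}

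\title[A short proof of Otter's threshold in trees]{A short proof of Otter's threshold\\ for correlation detection in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganassali, Massouli\'e and Semerjian showed that two Poisson Galton-Watson trees of mean degree $\lambda$ and correlation $s$ cannot be told from independent ones by a one-sided test when $s\le\sqrt\alpha$, where $\alpha\approx0.3383$ is Otter's constant, and that they can when $s>\sqrt\alpha$ and $\lambda$ is large. We give a short, elementary proof of both statements.

One counting identity for centered subtree counts diagonalizes the likelihood ratio and produces a good statistic at a fixed depth. Splitting the children of each root into two random halves then squares the type I error at every further generation. The proof needs no Gaussian approximation, and it gives an explicit lower bound on $\lambda$ that suffices for detection.
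\end{abstract}

\maketitle

\section*{Introduction}

How strongly must two random rooted trees be correlated for their shapes alone to give it away? This question was raised in \cite{GM20} and developed in \cite{GML24,PSSZ22} in connection with the alignment of sparse Erd\H{o}s-R\'enyi graphs. There, the neighborhoods of two matched vertices resemble correlated Galton-Watson trees, and those of two unrelated vertices resemble independent ones. The relevant tests are \emph{one-sided}: as the depth grows, their type I error tends to zero and their power does not. By \cite[Theorem 2]{GML24}, such a test yields partial graph alignment in polynomial time.

Confirming a conjecture of \cite{PSSZ22}, Ganassali, Massouli\'e and Semerjian \cite{GMS24} located the large-degree threshold for one-sided detection at correlation $s=\sqrt\alpha$. The same threshold appears in the work of Mao, Wu, Xu and Yu on graphs, for detection by counting signed trees \cite{MWXY24} and for alignment by counting chandeliers \cite{MWXY23}. The tree result has since been extended to asymmetric pairs \cite{MM25}, and tree tests have been used to design faster alignment algorithms \cite{MS24,CWY26a,CWY26b}.

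The proof in \cite{GMS24}, whose plan is also followed in \cite{MM25}, starts by building orthogonal polynomials through Fourier inversion and an induction on the depth. This diagonalizes the likelihood ratio and settles the negative result. The positive result takes four more steps: an infinite-dimensional Gaussian limit as $\lambda\to\infty$, a lower bound on the Kullback-Leibler divergence by semicontinuity, the conversion of this bound into a test at some fixed depth, and the propagation of that test through a fourth moment estimate for a bilinear statistic.

Our purpose is to prove the same theorem from two short computations.
\begin{itemize}
\item We write the polynomials in closed form, as subtree counts with centered leaves. All their mixed moments are then given by one formula, a sum over the ways of gluing trees together (Lemma \ref{lem:gluing}). With two trees, the formula gives the diagonalization. With four trees, it gives a moment bound uniform in $\lambda\ge1$. This bound takes the place of the Gaussian limit and of both steps involving the divergence.
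\item We evaluate the bilinear statistic on two disjoint halves of the children of the roots. The two values are independent under the null hypothesis, so asking both to be large squares the type I error (Proposition \ref{prop:square}). Only the variance of the statistic is needed, and the same proposition both creates the first test and propagates it.
\end{itemize}
Apart from textbook facts, the only result we take from the literature is Otter's asymptotic formula.

Several ingredients have clear antecedents. The polynomials, the diagonalization, the bilinear statistic with its variance bound, and the plan of starting at a fixed depth and moving up one generation at a time are due to \cite{GMS24}. Our starting statistic is a rooted analogue of the signed tree count of \cite{MWXY24}. Lemma \ref{lem:gluing} is a tree version of the classical diagram formula for multiple Poisson integrals \cite{PT11}, and subtree counts are treated as the moments of a random tree in \cite{SW22}. Asking several disjoint branches to agree is the principle of the dangling-tree test of \cite{GML24} and of the chandeliers of \cite{MWXY23}. What we add is the closed form with its gluing formula, and the random splitting.

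\section{Setting, main results}

\subsection{Definitions, notations}

\subsubsection{Trees and subtree counts}
All trees are finite and rooted. A tree $t$ has $|t|$ vertices and $e(t)=|t|-1$ edges. A \emph{leaf} is a non-root vertex without children, and $\bullet$ is the one-vertex tree. Let $\cX_d$ be the countable set of isomorphism classes of trees of depth at most $d$. When we speak of the vertices of a class, we mean those of a fixed representative.

An \emph{embedding} of $\beta$ in $t$ is an injective map between their vertex sets that sends the root to the root and the parent of a vertex to the parent of its image. We write $W_\beta(t)$ for the number of such embeddings, and $\aut(\beta):=W_\beta(\beta)$.

Let $A_n$ be the number of isomorphism classes of trees with $n$ vertices, and set
\[
\Phi_d(x):=\sum_{\beta\in\cX_d}x^{e(\beta)},\qquad \Phi(x):=\sum_{n\ge1}A_nx^{n-1},
\]
so that $\Phi_d(x)\le\Phi(x)$ for $x\ge0$.

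\begin{proposition}[Otter \cite{Otter48}]\label{prop:otter}
There are constants $D>0$ and $\alpha=0.3383\ldots$ such that $A_n\sim Dn^{-3/2}\alpha^{-n}$ as $n\to\infty$.
\end{proposition}

We use three consequences: $\Phi(\alpha)<\infty$; $A_{n+1}x^n\to\infty$ for $x>\alpha$; and $\sqrt\alpha>1/2$.

\subsubsection{Random trees}
Fix $\lambda>0$ and $s\in[0,1]$. Let $\mu_d$ be the law on $\cX_d$ of the Galton-Watson tree with offspring distribution $\Poi(\lambda)$, cut at depth $d$. It gives positive mass to every element of $\cX_d$. The two models below are those of \cite{GMS24}.

\begin{definition}[Null and correlated models]\label{def:models}
The null model is $\dQ_d:=\mu_d\otimes\mu_d$. For the correlated model, take a Galton-Watson tree $U$ with offspring distribution $\Poi(\lambda(2-s))$, cut at depth $d$. Color its edges independently: blue only, red only, or both blue and red, with respective probabilities $\frac{1-s}{2-s}$, $\frac{1-s}{2-s}$ and $\frac{s}{2-s}$. Let $T$ be the component of the root among the edges carrying blue, and $T'$ the component of the root among the edges carrying red. Then $\dP_d$ is the law of $(T,T')$ on $\cX_d^2$.
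\end{definition}

By Poisson thinning, both marginals of $\dP_d$ equal $\mu_d$. Under $\dP_{d+1}$, the children of the root fall into the following classes, indexed by $\tau,\tau'\in\cX_d$, whose sizes are independent Poisson variables:
\begin{itemize}
\item common children, with subtree $\tau$ in $T$ and $\tau'$ in $T'$, of mean number $\lambda s\,\dP_d(\tau,\tau')$;
\item children in $T$ only, with subtree $\tau$, of mean number $\lambda(1-s)\mu_d(\tau)$, and likewise for $T'$.
\end{itemize}

\subsection{Main results}

A \emph{one-sided test} is a sequence of sets $S_d\subset\cX_d^2$ such that
\[
\lim_{d\to\infty}\dQ_d(S_d)=0\qquad\text{and}\qquad\liminf_{d\to\infty}\dP_d(S_d)>0 .
\]
The likelihood ratio is $L_d(t,t'):=\dP_d(t,t')/\dQ_d(t,t')$, and $\KL(\dP_d\Vert\dQ_d):=\dE_{\dP_d}[\log L_d]$. The next two theorems contain the negative and positive results of \cite{GMS24}.

\begin{theorem}[Negative result]\label{thm:neg}
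Let $s\le\sqrt\alpha$. For all $\lambda>0$ and $d\ge0$,
\[
\dE_{\dQ_d}[L_d^2]\le\Phi(\alpha)<\infty\qquad\text{and}\qquad\KL(\dP_d\Vert\dQ_d)\le\log\Phi(\alpha).
\]
No one-sided test exists.
\end{theorem}

\begin{theorem}[Positive result]\label{thm:pos}
Let $s>\sqrt\alpha$. Choose $n\ge1$ with $A_{n+1}s^{2n}>2^{16}$, and put $\lambda(s):=2^{2n+9}(4n)!$. For all $\lambda\ge\lambda(s)$ and $d>n$, there is a set $S_d\subset\cX_d^2$ with
\[
\dQ_d(S_d)\le2^{-2^{d-n}}\qquad\text{and}\qquad\dP_d(S_d)\ge\frac23 .
\]
In particular, a one-sided test exists for every $\lambda\ge\lambda(s)$.
\end{theorem}

\begin{remark}
If $s^2=(1+\delta)\alpha$ with $\delta\to0$, Proposition \ref{prop:otter} allows $n=O(\delta^{-1}\log\delta^{-1})$, which gives $\log\lambda(s)=O(\delta^{-1}\log^2\delta^{-1})$. The argument of \cite{GMS24} goes through a weak limit and provides no value of $\lambda(s)$. We have not optimized the constants. Once a one-sided test is known to exist, \cite[Theorem 1]{GML24} gives sharper error rates.
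\end{remark}

\section{The impossible phase: $s\le\sqrt\alpha$}

\subsection{Centered subtree counts}

For a tree $\beta$, define
\begin{equation}\label{eq:F}
F_\beta:=\sum_{J\subset\Leaves(\beta)}(-\lambda)^{|J|}\,W_{\beta\setminus J},\qquad
f_\beta:=\frac{F_\beta}{\sqrt{\aut(\beta)\,\lambda^{e(\beta)}}},
\end{equation}
where $\beta\setminus J$ is $\beta$ with the leaves in $J$ deleted. For example, $F_\bullet=1$. If $\beta$ is a single edge, $F_\beta(t)$ is the degree of the root minus $\lambda$. If $\beta$ is a path with two edges rooted at one end, $F_\beta(t)$ is the sum, over the children $v$ of the root, of the number of children of $v$ minus $\lambda$.

This section is devoted to the following form of \cite[Theorem 4]{GMS24}. The remaining assertions of that theorem are not needed here, and we derive them in Appendix \ref{app}.

\begin{theorem}[Diagonalization]\label{thm:diag}
For all $\lambda>0$ and $d\ge0$, the family $(f_\beta)_{\beta\in\cX_d}$ is an orthonormal basis of $L^2(\mu_d)$. For all $s\in[0,1]$ and $\beta,\gamma,t,t'\in\cX_d$,
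\begin{align}
\dE_{\dP_d}[f_\beta(T)f_\gamma(T')]&=s^{e(\beta)}\one_{\beta=\gamma},\label{eq:corr}\\
L_d(t,t')&=\sum_{\beta\in\cX_d}s^{e(\beta)}f_\beta(t)f_\beta(t').\label{eq:L}
\end{align}
\end{theorem}

The proof rests on a description of the ways in which several embeddings can overlap.

\begin{definition}[Gluings]
A \emph{gluing} of $\beta_1,\dots,\beta_r\in\cX_d$ is a partition $\pi$ of the disjoint union of their vertex sets such that:
\begin{itemize}
\item[(a)] the set of the $r$ roots is a class;
\item[(b)] no class contains two vertices of the same $\beta_i$;
\item[(c)] if two non-root vertices are in the same class, then so are their parents.
\end{itemize}
A non-root vertex is \emph{alone} if it forms a class by itself. The gluing is \emph{full} if no vertex is alone.
\end{definition}

By (a) and (c), every non-root class has a well-defined parent class. The classes thus form a tree of depth at most $d$, which we also call $\pi$. Its number of edges $e(\pi)$ is the number of non-root classes.

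\begin{lemma}[Gluing formula]\label{lem:gluing}
Let $\beta_1,\dots,\beta_r\in\cX_d$, and let each of $T_1,\dots,T_r$ stand for either $T$ or $T'$. For a gluing $\pi$, let $c(\pi)$ count the non-root classes that meet both some $\beta_i$ with $T_i=T$ and some $\beta_j$ with $T_j=T'$. Then
\begin{equation}\label{eq:gluing}
\dE_{\dP_d}\Big[\prod_{i=1}^rF_{\beta_i}(T_i)\Big]=\sum_{\pi\text{ full}}\lambda^{e(\pi)}s^{c(\pi)} .
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: uncentered counts.}
Given embeddings of $\beta_1,\dots,\beta_r$ in a tree $t$, group together the vertices that have the same image. This defines a gluing $\pi$ and an embedding of $\pi$ in $t$. Conversely, every such pair arises from exactly one $r$-tuple of embeddings. Hence
\begin{equation}\label{eq:product}
\prod_{i=1}^rW_{\beta_i}(t)=\sum_\pi W_\pi(t).
\end{equation}

We apply this correspondence to the tree $U$ of Definition \ref{def:models}. A $\Poi(\nu)$ variable has $m$-th factorial moment $\nu^m$, so induction on the depth gives $\dE[W_\pi(U)]=(\lambda(2-s))^{e(\pi)}$. An embedding of $\beta_i$ in $U$ is an embedding in $T_i$ exactly when all the edges of its image carry the color of $T_i$. Thus $c(\pi)$ edges of the image of $\pi$ must carry both colors, which has probability $s/(2-s)$ for each of them. Every other edge must carry one prescribed color, which has probability $1/(2-s)$. The colors being independent,
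\begin{equation}\label{eq:raw}
\dE_{\dP_d}\Big[\prod_{i=1}^rW_{\beta_i}(T_i)\Big]=\sum_\pi\lambda^{e(\pi)}s^{c(\pi)} .
\end{equation}

\step{Step 2: centering.}
Expand each $F_{\beta_i}$ by \eqref{eq:F}, and let $J$ be the set of all deleted leaves. Putting these leaves back as one-element classes identifies the gluings of the trees $\beta_i\setminus J$ with the gluings of the $\beta_i$ in which every vertex of $J$ is alone. This operation adds $|J|$ to $e(\pi)$ and does not change $c(\pi)$. By \eqref{eq:raw}, the left side of \eqref{eq:gluing} therefore equals
\[
\sum_\pi\lambda^{e(\pi)}s^{c(\pi)}\sum_{J\subset\{\text{leaves alone in }\pi\}}(-1)^{|J|}.
\]
The inner sum is $1$ if no leaf is alone, and $0$ otherwise. Finally, by (b) and (c), the children of a vertex that is alone are also alone. So a gluing with no leaf alone is full.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:diag} and \ref{thm:neg}}

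\begin{proof}[Proof of Theorem \ref{thm:diag}]
\step{Step 1: orthogonality.}
A full gluing of two trees $\beta,\gamma$ pairs their vertices bijectively and respects parents. In other words, it is an isomorphism. There are $\aut(\beta)\one_{\beta=\gamma}$ of these, each with $e(\pi)=e(\beta)$. Lemma \ref{lem:gluing} with $(T_1,T_2)=(T,T)$ shows that the $f_\beta$ are orthonormal. With $(T_1,T_2)=(T,T')$ it gives \eqref{eq:corr}.

\step{Step 2: completeness.}
Let $V$ be the linear span of the functions $W_\beta$, $\beta\in\cX_d$. It is also the span of the $f_\beta$, because $F_\beta-W_\beta$ involves only smaller trees. By \eqref{eq:product}, $V$ is closed under products. It contains $t\mapsto|t|$, which is the sum of the $W_\beta$ over the paths $\beta$ of lengths $0,\dots,d$ rooted at one end.

Let $g\in L^2(\mu_d)$ be orthogonal to $V$. Fix $\beta\in\cX_d$ and consider
\[
G(z):=\sum_{t\in\cX_d}\mu_d(t)\,g(t)\,W_\beta(t)\,z^{|t|}.
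\]
The quantity $m_d(x):=\dE_{\mu_d}[x^{|T|}]$ is finite for every $x>0$, since $m_0(x)=x$ and $m_{d+1}(x)=xe^{\lambda(m_d(x)-1)}$. As $W_\beta(t)\le|t|^{|\beta|}$, the Cauchy-Schwarz inequality shows that the series converges absolutely for all $z$, so $G$ is entire. Each derivative $G^{(j)}(1)$, $j\ge0$, is the scalar product of $g$ with the function $W_\beta(t)\,|t|(|t|-1)\cdots(|t|-j+1)$, which belongs to $V$. Hence $G=0$.

The only tree with $|\beta|$ vertices in which $\beta$ embeds is $\beta$ itself, so the coefficient of $z^{|\beta|}$ in $G$ is $\mu_d(\beta)g(\beta)\aut(\beta)$. Thus $g(\beta)=0$ for every $\beta$, and $V$ is dense.

\step{Step 3: expansion of $L_d$.}
The bilinear form $B(u,v):=\dE_{\dP_d}[u(T)v(T')]$ is continuous on $L^2(\mu_d)$, by Cauchy-Schwarz. The function $u_t:=\one_{\{t\}}/\mu_d(t)$ has coordinates $f_\beta(t)$ in our basis, and $L_d(t,t')=B(u_t,u_{t'})$. Expanding $u_t$ and $u_{t'}$ and using \eqref{eq:corr} gives \eqref{eq:L}.
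\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
For fixed $t$, formula \eqref{eq:L} expands $L_d(t,\cdot)$ in an orthonormal basis, with square-summable coordinates $s^{e(\beta)}f_\beta(t)$. Parseval's identity, followed by a summation over $t$, gives
\[
\dE_{\dQ_d}[L_d^2]=\sum_{t\in\cX_d}\mu_d(t)\sum_{\beta\in\cX_d}s^{2e(\beta)}f_\beta(t)^2=\Phi_d(s^2).
\]
For $s^2\le\alpha$, this is at most $\Phi(\alpha)$. By Jensen's inequality,
\[
\KL(\dP_d\Vert\dQ_d)\le\log\dE_{\dP_d}[L_d]=\log\dE_{\dQ_d}[L_d^2]\le\log\Phi(\alpha).
\]
By Cauchy-Schwarz, $\dP_d(S)^2\le\Phi(\alpha)\,\dQ_d(S)$ for every $S\subset\cX_d^2$, which rules out one-sided tests.
\end{proof}

\section{The high-degree regime: detection when $s>\sqrt\alpha$}

\subsection{A statistic at fixed depth}

We keep track of a statistic only through its mean under $\dP_d$ and its two second moments.

\begin{definition}[Scores]
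Let $p,q>0$. A \emph{$(p,q)$-score at depth $d$} is a function $k:\cX_d^2\to\dR$ such that
\[
\dE_{\dP_d}[k]=1,\qquad\dE_{\dP_d}[k^2]<p,\qquad\dE_{\dQ_d}[k^2]<q .
\]
\end{definition}

Above the threshold, $q$ can be made as small as we wish with a value of $p$ that does not depend on $\lambda$.

\begin{lemma}\label{lem:seed}
Let $s>0$, $\lambda\ge1$ and $n\ge1$. The function
\[
k(t,t'):=\frac{1}{A_{n+1}s^n}\sum_{\beta:\,e(\beta)=n}f_\beta(t)f_\beta(t')
\]
on $\cX_n^2$ satisfies
\[
\dE_{\dP_n}[k]=1,\qquad\dE_{\dP_n}[k^2]\le\frac{(4n)!}{s^{2n}},\qquad\dE_{\dQ_n}[k^2]=\frac1{A_{n+1}s^{2n}} .
\]
\end{lemma}

\begin{proof}
The sum has $A_{n+1}$ terms, all indexed by trees in $\cX_n$. The two equalities thus follow from \eqref{eq:corr} and from orthonormality.

For the inequality, consider four copies of a tree $\beta$ with $n$ edges. A gluing is determined by a partition of their $4n$ non-root vertices, so there are at most $(4n)!$ gluings. In a full gluing every non-root class has at least two elements, so $e(\pi)\le2n$. Since $\lambda\ge1$, Lemma \ref{lem:gluing} yields
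\[
\dE_{\dP_n}\big[f_\beta(T)^2f_\beta(T')^2\big]\le\frac{(4n)!\,\lambda^{2n}}{\aut(\beta)^2\lambda^{2n}}\le(4n)!\,.
\]
The triangle inequality in $L^2(\dP_n)$ completes the proof.
\end{proof}

\subsection{Squaring the type I error, proof of Theorem \ref{thm:pos}}

The next proposition turns a score into a test one generation higher.

\begin{proposition}\label{prop:square}
Let $s\ge1/2$. If there is a $(p,q)$-score at depth $d$, then there is a set $S\subset\cX_{d+1}^2$ with
\[
\dQ_{d+1}(S)\le2^{13}q^2\qquad\text{and}\qquad1-\dP_{d+1}(S)\le\frac{2^7p}{\lambda}+272\,q .
\]
\end{proposition}

Since the normalized indicator of a test is again a score, the proposition can be iterated.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Recall that $s>\sqrt\alpha>1/2$. Put
\[
p:=2^{-9}\lambda\ge4^n(4n)!\qquad\text{and}\qquad q_d:=2^{-15-2^{d-n}}\quad(d\ge n),
\]
so that $q_d\le q_n=2^{-16}$ and $q_{d+1}=2^{15}q_d^2$. By Lemma \ref{lem:seed} and the choice of $n$, there is a $(p,q_n)$-score at depth $n$.

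Suppose that there is a $(p,q_d)$-score at some depth $d\ge n$. Proposition \ref{prop:square} provides a set $S_{d+1}$ with
\[
\dQ_{d+1}(S_{d+1})\le\frac{q_{d+1}}4\qquad\text{and}\qquad\dP_{d+1}(S_{d+1})\ge1-\frac14-\frac{272}{2^{16}}>\frac23 .
\]
The function $k:=\one_{S_{d+1}}/\dP_{d+1}(S_{d+1})$ has mean $1$ under $\dP_{d+1}$, and
\[
\dE_{\dP_{d+1}}[k^2]<\frac32<p,\qquad\dE_{\dQ_{d+1}}[k^2]\le\frac94\cdot\frac{q_{d+1}}4<q_{d+1}.
\]
It is therefore a $(p,q_{d+1})$-score at depth $d+1$. By induction we obtain $S_d$ for every $d>n$, with $\dP_d(S_d)\ge2/3$ and $\dQ_d(S_d)\le q_d\le2^{-2^{d-n}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
Let $k$ be a $(p,q)$-score at depth $d$. We may assume that $k$ has finite support. Indeed, if $K$ is a large enough finite set, then $k\one_K/\dE_{\dP_d}[k\one_K]$ satisfies the same strict inequalities, by dominated convergence.

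Given $(t,t')\in\cX_{d+1}^2$, give each child of the root of $t$, and each child of the root of $t'$, an independent uniform mark in $\{1,2\}$. Let $N_{j,\tau}$ be the number of children of the root of $t$ with mark $j$ and subtree $\tau\in\cX_d$, and define $N'_{j,\tau}$ in the same way from $t'$. Under either model, these variables are Poisson with mean $\lambda\mu_d(\tau)/2$. Write $\tN_{j,\tau}$ and $\tN'_{j,\tau}$ for their centered versions, and set
\[
Z_j:=\frac4{\lambda s}\sum_{\tau,\tau'\in\cX_d}k(\tau,\tau')\,\tN_{j,\tau}\,\tN'_{j,\tau'},\qquad j=1,2 .
\]
Let $h(t,t')$ be the probability, over the marks, that both $Z_1\ge1/2$ and $Z_2\ge1/2$. Our test is $S:=\{h\ge1/2\}$.

\step{Step 1: the null model.}
Under $\dQ_{d+1}$, all the variables $N_{j,\tau}$ and $N'_{j,\tau}$ are independent. Hence $Z_1$ and $Z_2$ are independent, and
\[
\dE[Z_j^2]=\frac{16}{\lambda^2s^2}\cdot\frac{\lambda^2}4\,\dE_{\dQ_d}[k^2]\le16\,q .
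\]
Each event $\{Z_j\ge1/2\}$ thus has probability at most $64q$. By independence and Markov's inequality,
\[
\dQ_{d+1}(S)\le2\,\dE_{\dQ_{d+1}}[h]\le2\,(64q)^2=2^{13}q^2 .
\]

\step{Step 2: the correlated model.}
Fix $j$ and drop it from the notation. A child common to $T$ and $T'$ receives two independent marks, one in each tree. The mean number of children counted by both $N_\tau$ and $N'_{\tau'}$ is therefore
\[
\nu(\tau,\tau'):=\frac{\lambda s}4\,\dP_d(\tau,\tau').
\]
The variables $N_\tau$, $N'_{\tau'}$ are sums of members of a single family of independent Poisson variables, and all cumulants of a Poisson variable equal its mean. So the joint cumulant of any list of them is the mean number of children counted by every variable in the list. In particular $\dE[\tN_\tau\tN'_{\tau'}]=\nu(\tau,\tau')$, which gives $\dE[Z]=\dE_{\dP_d}[k]=1$.

The expectation of a product of four centered variables is their joint cumulant plus the sum, over the three pairings, of the products of covariances. Consequently
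\[
\Cov\big(\tN_\tau\tN'_{\tau'},\,\tN_\theta\tN'_{\theta'}\big)
=\one_{(\tau,\tau')=(\theta,\theta')}\Big(\nu(\tau,\tau')+\frac{\lambda^2}4\mu_d(\tau)\mu_d(\tau')\Big)+\nu(\tau,\theta')\,\nu(\theta,\tau').
\]
Multiplying by $\frac{16}{\lambda^2s^2}k(\tau,\tau')k(\theta,\theta')$ and summing, we get
\[
\Var(Z)=\frac4{\lambda s}\,\dE_{\dP_d}[k^2]+\frac4{s^2}\,\dE_{\dQ_d}[k^2]+\dE\big[k(X,Y')\,k(Y,X')\big],
\]
where $(X,X')$ and $(Y,Y')$ are independent pairs with law $\dP_d$. Both $(X,Y')$ and $(Y,X')$ have law $\dQ_d$, so the last term is at most $q$ by Cauchy-Schwarz. Since $s\ge1/2$, it follows that $\Var(Z)\le8p/\lambda+17q$.

By Chebyshev's inequality, each event $\{Z_j<1/2\}$ has probability at most $4(8p/\lambda+17q)$. Markov's inequality and a union bound over $j$ now give
\[
1-\dP_{d+1}(S)\le2\,\dE_{\dP_{d+1}}[1-h]\le16\Big(\frac{8p}\lambda+17q\Big)=\frac{2^7p}\lambda+272\,q .\qedhere
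\]
\end{proof}

\appendix

\section{Further properties of the functions $f_\beta$}\label{app}

Nothing in this appendix is used above. We check that the $f_\beta$ are the polynomials of \cite{GMS24}, and we recover the rest of \cite[Theorem 4]{GMS24}. For trees $\beta$ and $\gamma$, let $\beta_\gamma$ be the number of children of the root of $\beta$ whose subtree is $\gamma$. Then
\begin{equation}\label{eq:aut}
\aut(\beta)=\prod_\gamma\beta_\gamma!\,\aut(\gamma)^{\beta_\gamma}\qquad\text{and}\qquad e(\beta)=\sum_\gamma\beta_\gamma|\gamma| .
\end{equation}
Square brackets denote the extraction of a coefficient from a formal series.

\subsection{The recursion}
Let $t_v$ be the subtree of $t$ at a child $v$ of the root. Sorting the terms of \eqref{eq:F} according to which children of the root of $\beta$ are deleted, and to where the others are sent, gives
\[
F_\beta(t)=\Big(\prod_\gamma\beta_\gamma!\Big)\Big[\prod_\gamma x_\gamma^{\beta_\gamma}\Big]\,e^{-\lambda x_\bullet}\prod_v\Big(1+\sum_\gamma x_\gamma F_\gamma(t_v)\Big).
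\]
Replace $x_\gamma$ by $x_\gamma/\sqrt{\aut(\gamma)\lambda^{|\gamma|}}$ and use \eqref{eq:aut}. The result is
\[
f_\beta(t)=\Big(\prod_\gamma\beta_\gamma!\Big)^{1/2}\Big[\prod_\gamma x_\gamma^{\beta_\gamma}\Big]\,e^{-\sqrt\lambda\,x_\bullet}\prod_v\Big(1+\sum_\gamma\frac{x_\gamma}{\sqrt\lambda}f_\gamma(t_v)\Big),
\]
which is the recursion that defines the polynomials in \cite{GMS24}.

\subsection{Dual orthogonality and mixed moments}
By \eqref{eq:F}, the $f_\beta$ do not depend on $s$, and $f_\bullet=1$. For $s=1$ we have $T=T'$, so \eqref{eq:L} becomes
\[
\sum_{\beta\in\cX_d}f_\beta(t)f_\beta(t')=\frac{\one_{t=t'}}{\mu_d(t)} .
\]
The last assertion of \cite[Theorem 4]{GMS24} is that, for $d\ge1$, $r\ge2$ and $\beta^{(1)},\dots,\beta^{(r)}\in\cX_d$,
\begin{equation}\label{eq:mixed}
\lim_{\lambda\to\infty}\dE_{\mu_d}\Big[\prod_{i=1}^rf_{\beta^{(i)}}\Big]
=\prod_{\gamma\in\cX_{d-1}}\Big(\prod_{i=1}^r\beta^{(i)}_\gamma!\Big)^{1/2}\Big[\prod_{i=1}^rx_i^{\beta^{(i)}_\gamma}\Big]\,e^{\sum_{i<j}x_ix_j}.
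\end{equation}
In Lemma \ref{lem:gluing}, a full gluing satisfies $e(\pi)\le\frac12\sum_ie(\beta^{(i)})$, with equality exactly when all its non-root classes are pairs. The limit is therefore the number of gluings into pairs, divided by $\prod_i\aut(\beta^{(i)})^{1/2}$.

By (b) and (c), such a gluing consists of a pairing of the children of the roots, in which partners come from different trees, together with an isomorphism between the subtrees of any two partners. The children with subtree $\gamma$ can be paired in
\[
\Big(\prod_i\beta^{(i)}_\gamma!\Big)\Big[\prod_ix_i^{\beta^{(i)}_\gamma}\Big]\,e^{\sum_{i<j}x_ix_j}
\]
ways, and each of the $\frac12\sum_i\beta^{(i)}_\gamma$ pairs admits $\aut(\gamma)$ isomorphisms. Taking the product over $\gamma$ and using \eqref{eq:aut} gives \eqref{eq:mixed}.

\end{document}
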